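\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf How close Sperner partition systems come to the LYM bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SP(n,k)$ be the largest number of partitions of an $n$-set into $k$ nonempty classes such that classes from different partitions are incomparable. Meagher, Moura and Stevens derived an upper bound $\MMS(n,k)$ on this number from the LYM inequality. We determine $\MMS(n,k)-\SP(n,k)$ to within an absolute constant factor for all $k\geq3$ and $n\geq2k$. This shows exactly when $\SP(n,k)\sim\MMS(n,k)$. In particular it is so whenever $k=o(n)$, and for fixed $k\geq3$ not dividing $n$ the relative error has order $(\log n)/n$. We also prove an asymptotic form of the conjecture that some largest system is almost uniform.
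\end{abstract}

\section{Introduction}

A collection of partitions of an $n$-set, each having $k$ nonempty classes, is an \emph{$(n,k)$-Sperner partition system} if a class of one partition is never contained in a class of another. These systems were defined by Meagher, Moura and Stevens \cite{MMS}, and $\SP(n,k)$ denotes the largest number of partitions that one can have. Throughout we write
\[n=ck+r\quad\text{with } 0\leq r<k,\qquad s=k-r.\]
A system is \emph{almost uniform} if each of its partitions has $s$ classes of size $c$ and $r$ of size $c+1$. We write $\SP^*(n,k)$ for the maximum size of an almost uniform system. It is conjectured in \cite{MMS} that $\SP^*(n,k)=\SP(n,k)$, and it is proved there that
\[\SP(n,k)\leq\MMS(n,k)=\frac{\binom nc}{s+\theta},\qquad\text{where }\theta=\frac{r(c+1)}{n-c}.\]
When $k$ divides $n$, Baranyai's theorem gives $\SP^*(n,k)=\MMS(n,k)$. The problem is trivial when $k=1$ or $n<2k$, and it was solved for $k=2$ by Li and Meagher \cite{LM}. We therefore call $(n,k)$ \emph{nontrivial} if $k\geq3$, $c\geq2$ and $r\geq1$.

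For $k\geq3$ and $n\to\infty$, the relation $\SP(n,k)\sim\MMS(n,k)$ was previously known in the following cases.
\begin{itemize}
\item $k=o(n)$, and either $s\to\infty$, or $n$ is even and $r\notin\{1,k-1\}$ (Chang, Colbourn, Gowty, Horsley and Zhou \cite[Theorem 1]{CCGHZ}).
\item $c\geq2$ and $s=\Theta(n)$ (Gowty and Horsley \cite{GH}).
\item $k=o(n)$ is odd, and either $n\equiv k+1\pmod{2k}$, or $k\geq5$ and $n\equiv k-1\pmod{2k}$ (also \cite{GH}).
\end{itemize}
For a fixed $k$, for instance, these results cover no nontrivial pair with $n$ odd. It is also known that the relation can fail, as it does for $n=3k-6$ \cite{CCGHZ}.

Our main result gives the order of the error in the bound $\MMS(n,k)$ for every nontrivial pair. Logarithms are natural. Define
\[\beta=\frac{\theta}{s+\theta}\qquad\text{and}\qquad \Delta(n,k)=\bigl(\beta^{1-1/c}-\beta\bigr)\frac{\log n}{\log k}.\]
Here $\beta$ is the proportion of all $(c+1)$-sets that an almost uniform system of size $\MMS(n,k)$ would use. It has order $r/(ks)$.

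\begin{theorem}\label{t:main}
There are absolute constants $C_1,C_2>0$ such that, for every nontrivial pair $(n,k)$,
\[1-C_1\Delta(n,k)\leq\frac{\SP^*(n,k)}{\MMS(n,k)}\leq\frac{\SP(n,k)}{\MMS(n,k)}\leq1-C_2\Delta(n,k).\]
\end{theorem}

\begin{corollary}\label{c:iff}
Along a sequence of nontrivial pairs, $\SP(n,k)\sim\MMS(n,k)$ if and only if $c+s\to\infty$. In particular, this relation holds whenever $k=o(n)$. For fixed $k\geq3$ and $n\to\infty$ with $k\nmid n$,
\[\SP(n,k)=\Bigl(1-\Theta\Bigl(\frac{\log n}{n}\Bigr)\Bigr)\MMS(n,k).\]
\end{corollary}

Our other result concerns the parameters for which the relation fails, and the conjecture from \cite{MMS}.

\begin{theorem}\label{t:limit}
\textup{(a)} Fix $c\geq2$ and $s\geq1$, and let $n=(c+1)k-s$. As $k\to\infty$, the ratios $\SP(n,k)/\MMS(n,k)$ and $\SP^*(n,k)/\MMS(n,k)$ tend to a common limit, which lies strictly between $0$ and $1$.

\textup{(b)} As $n\to\infty$, $\SP^*(n,k)\sim\SP(n,k)$ uniformly for $3\leq k\leq n$.
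\end{theorem}

We do not determine the limits in (a), and we do not prove the exact conjecture.

Section~\ref{s:prelim} collects our tools. Section~\ref{s:random} gives the main construction, in which a random hypergraph decides which sets may be used. Section~\ref{s:small} gives two constructions that do better when $\beta$ is very small in terms of $c$. Section~\ref{s:upper} proves the upper bound on $\SP(n,k)$. Theorem~\ref{t:main} and Corollary~\ref{c:iff} are deduced in Section~\ref{s:proof}, and Theorem~\ref{t:limit} is proved in Section~\ref{s:bounded}.

\section{Preliminaries}\label{s:prelim}

From now on $(n,k)$ is nontrivial, $X$ is an $n$-set, $M=\MMS(n,k)$, $\Delta=\Delta(n,k)$ and $L=\log(1/\beta)$. Implied constants are absolute unless we say otherwise. The definitions give
\begin{equation}\label{e:M}
Ms=(1-\beta)\binom nc,\qquad Mr=\beta\binom n{c+1}.
\end{equation}
Since $r/(k-1)\leq\theta\leq1$ and $rs\geq k-1$, we also have
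\begin{equation}\label{e:beta}
\max\Bigl(\frac1{k^2},\frac1{s(s+1)}\Bigr)\leq\frac r{(k-1)(s+1)}\leq\beta\leq\frac1{s+1},\qquad M\geq\frac1k\binom nc\geq k^{c-1}.
\end{equation}
Thus $\log2\leq L\leq2\log k$. Finally, $x\leq e^x-1\leq xe^x$ gives
\begin{equation}\label{e:gap}
\beta L/c\leq\beta^{1-1/c}-\beta\leq\beta^{1-1/c}L/c.
\end{equation}

In each construction $X$ is partitioned into \emph{cells} $X_1,\ldots,X_m$. The \emph{type} of $S\subseteq X$ is the vector $(|S\cap X_i|)_{i=1}^m$. A family is \emph{closed} if, along with each of its members, it contains all sets of the same type. Like those of \cite{CCGHZ,GH}, our constructions rest on the following consequence of a theorem of Bryant \cite{Bry}.

\begin{lemma}[{\cite[Lemma 4]{CCGHZ}}]\label{l:colour}
Let $\F$ be a closed antichain of nonempty subsets of $X$. Suppose that $\F$ has $p$ pairwise disjoint subfamilies, each consisting of $k$ sets whose types sum to $(|X_i|)_{i=1}^m$. Then there is an $(n,k)$-Sperner partition system with $p$ partitions whose classes all lie in $\F$.
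\end{lemma}

Integer programs were combined with this lemma in \cite{GH}. We use it to round fractional systems.

\begin{lemma}\label{l:round}
Let $\F$ be a closed antichain of $c$-sets and $(c+1)$-sets whose members have $\tau$ different types. Give nonnegative weights, with sum $w$, to the partitions of $X$ into $k$ members of $\F$. Let the \emph{load} $\ell(S)$ of $S\in\F$ be the total weight of the partitions that have $S$ as a class. Then
\[\SP^*(n,k)\geq w-\sum_{S\in\F}\max(\ell(S)-1,0)-\tau.\]
\end{lemma}

\begin{proof}
For each $S$ in turn, reduce the weights of partitions containing $S$ until its load is at most $1$. This costs at most the displayed sum. The new weights satisfy $\tau$ linear constraints: for each type, the total load on sets of that type is at most the number of such sets. Maximise the total weight subject to these constraints and nonnegativity. A basic optimal solution has at most $\tau$ nonzero weights, so rounding it down loses at most $\tau$. In the resulting multiset of partitions, the constraints allow us to replace the classes by distinct sets of the same types. Now apply Lemma~\ref{l:colour}.
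\end{proof}

The \emph{density} $d(\HH)$ of a family $\HH$ of $j$-subsets of an $N$-set is $|\HH|/\binom Nj$. Its \emph{shadow} $\partial\HH$ consists of the $(j-1)$-subsets of its members. Lov\'asz's form of the Kruskal--Katona theorem \cite{Lov} says that $|\HH|=\binom yj$ with $y\geq j$ real implies $|\partial\HH|\geq\binom y{j-1}$. Because $(y-i)/(N-i)$ is nonincreasing in $i$, it follows for $j\geq2$ that
\begin{equation}\label{e:KK}
d(\partial\HH)\geq d(\HH)^{1-1/j}.
\end{equation}

\section{Main construction}\label{s:random}

We choose a random $t$-uniform hypergraph, and use the $c$-sets that contain an edge together with the $(c+1)$-sets that do not. This is a random version of the tribes function of Ben-Or and Linial \cite{BL}. To make the resulting antichain closed, we compress each set before testing it. Order each cell, and let $S^*$ consist of the first $|S\cap X_i|$ points of $X_i$ for every $i$. Then $S^*$ depends only on the type of $S$, $|S^*|=|S|$, and $S\subseteq T$ implies $S^*\subseteq T^*$.

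Let $k_0=40^4$, and choose sufficiently large absolute constants $h_0$, $C$ and $c_0$, in that order. In this section we assume $c\geq c_0$. Put $h=h_0$ if $k<k_0$ and $h=\lceil k^{1/4}\rceil$ otherwise. Take $m=\lceil n/h\rceil$ cells, all of size $h$ except possibly for one smaller cell. Let
\[t=\Bigl\lceil\frac{C\log n}{\log k}\Bigr\rceil,\qquad\lambda=L\Big/\binom{c+1}t.\]
As $n<(c+1)k$, we have
\begin{equation}\label{e:t}
t\leq2C\Bigl(1+\frac{\log(c+1)}{\log k}\Bigr)\leq\frac c{20}.
\end{equation}

For a list $S_1,\ldots,S_q$ of subsets of $X$, let $W$ be the number of pairs $(j,T)$ such that $T$ is a $t$-subset of $S_j^*$ and of some $S_i^*$ with $i<j$. Note that $W$ does not depend on the order of the list, and does not increase on passing to a sublist. Let $\mathcal P$ be the set of ordered partitions $(P_1,\ldots,P_k)$ of $X$ whose first $s$ classes have size $c$ and whose other classes have size $c+1$.

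\begin{lemma}\label{l:overlap}
Fix $a\in\{1,\ldots,k\}$. Choose $P\in\mathcal P$ uniformly, and then choose $P'\in\mathcal P$ uniformly subject to $P'_a=P_a$. List $P_a$, then the other classes of $P$, then the other classes of $P'$. This list of $2k-1$ sets satisfies $\Ex e^{2\lambda W}=1+O(n^{-6})$.
\end{lemma}

\begin{proof}
Let $\sigma=k^{-1/4}$ if $k\geq k_0$. Otherwise let $\sigma<1$ be a constant close enough to $1$ in terms of $h_0$ and $k_0$. Let $u=\max(t,\lceil\sigma(c+1)\rceil)$, and call $j$ \emph{bad} if $|S_i^*\cap S_j^*|\geq u$ for some $i<j$. Let $Z$ be the number of bad indices.

A bad index contributes at most $L\leq2\log k$ to $\lambda W$. Any other index contributes at most $2k\lambda\binom{u-1}t\leq2kL\sigma^t$, which is at most $n^{-7}$ by the choice of $C$. So $e^{2\lambda W}\leq(1+O(n^{-6}))k^{4Z}$, and it suffices to show that $\Ex k^{4Z}=1+O(n^{-6})$.

\smallskip\noindent\textbf{Case 1.} Suppose that $k<k_0$, and fix $i<j$. Since $k\geq3$ and both $h$ and $k$ are bounded, any given cell is contained in $S_j$ and disjoint from $S_i$ with probability $\Omega(1)$. The list is determined by two independent uniform permutations, and a transposition in either changes the number of such cells by at most $2$. By the Azuma--Hoeffding inequality, there are $\Omega(n)$ such cells with probability $1-e^{-\Omega(n)}$. They all lie in $S_j^*\setminus S_i^*$, and so then $|S_i^*\cap S_j^*|<\sigma(c+1)$. Hence $\Pr(Z>0)=e^{-\Omega(n)}$, while $k^{4Z}$ is bounded.

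\smallskip\noindent\textbf{Case 2.} Suppose that $k\geq k_0$, so that $u\leq c/20$. Order each set in the list at random, and regard it as a row of positions filled with points. If $j$ is bad, then some $u$ positions of $S_j$ can be matched to positions of an earlier set so that matched positions hold points of the same cell. There are at most $2k\binom{c+1}u(c+1)^u$ possible matchings.

Fix a set $J$ of indices and one such matching for each $j\in J$. Reveal $S_1$, and then reveal only the matched positions, in list order. At most $c+1+4ku\leq n/2$ positions are revealed, so each new entry is uniform on at least $n/2$ points. The later position of each matched pair therefore falls in the required cell with conditional probability at most $2h/n$. So all indices in $J$ are bad with probability at most $\xi^{|J|}$, where
\[\xi=2k\binom{c+1}u\Bigl(\frac{2h(c+1)}n\Bigr)^u\leq2k\bigl(8ek^{-1/2}\bigr)^u\leq2k\cdot k^{-t/4}\leq2kn^{-C/4}.\]
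Thus $\Ex k^{4Z}\leq\sum_J(k^4\xi)^{|J|}\leq(1+k^4\xi)^{2k}=1+O(n^{-6})$.
\end{proof}

\begin{lemma}\label{l:random}
Let $K>0$. If $c\geq c_0$ and $L\leq Kc$, then $\SP^*(n,k)\geq(1-O(\Delta))M$, where the implied constant depends only on $K$.
\end{lemma}

\begin{proof}
Form a hypergraph $\Gamma$ on $X$ by making each $t$-set an edge independently with probability $1-e^{-\lambda}$. Call a $c$-set $S$ \emph{valid} if $S^*$ contains an edge, and a $(c+1)$-set $S$ \emph{valid} if $S^*$ contains no edge. The valid sets form a closed antichain $\F$. A $(c+1)$-set is valid with probability $\beta$, and a $c$-set is valid with probability
\[\alpha=1-\beta^{1-t/(c+1)}\geq\tfrac14.\]
By \eqref{e:t} and $L\leq\min(Kc,2\log k)$, we have $tL/c=O(1)$. Hence $1-\alpha=O(\beta)=O(1/s)$, and so $\alpha^{-2s}=O(1)$. Moreover, by \eqref{e:gap}, the number $p=M\alpha/(1-\beta)$ satisfies
\[M\geq p=\bigl(1-O(\beta tL/c)\bigr)M=(1-O(\Delta))M.\]

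Let $\phi(S)$ be the indicator that $S$ is valid, divided by the probability that it is valid. We claim that any fixed list of $a\leq2s$ sets of size $c$ and $b$ sets of size $c+1$ satisfies
\begin{equation}\label{e:corr}
\Ex_\Gamma\prod_j\phi(S_j)=1+O(e^{2\lambda W}-1).
\end{equation}
Call a $t$-set \emph{shared} if it lies in $S_j^*$ for at least two indices $j$. There are at most $W$ shared sets, and they have at most $2W$ incidences with the sets $S_j^*$. The probability that all $b$ larger sets are valid is between $\beta^b$ and $\beta^be^{\lambda W}$. Condition on this event. For the $c$-sets $S_j$, the events that $S_j^*$ contains an unshared edge are independent, and they all occur with probability between $\alpha^a-2\lambda W$ and $\alpha^a$. Some shared set is an edge with probability at most $\lambda W$. So all the $c$-sets are valid with conditional probability $\alpha^a+O(\lambda W)=\alpha^a(1+O(\lambda W))$. This proves \eqref{e:corr}.

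Give $P\in\mathcal P$ the weight $p|\mathcal P|^{-1}\prod_j\phi(P_j)$. This is zero unless all classes of $P$ lie in $\F$. By \eqref{e:corr} and Lemma~\ref{l:overlap}, the expected total weight is $p(1+O(n^{-6}))$. For a set $S$ of the same size as $P_i$, let
\[Y(S)=\Ex_P\Bigl[\,\prod_{j\neq i}\phi(P_j)\Bigm|P_i=S\Bigr],\]
which does not depend on the choice of $i$. By \eqref{e:M}, a valid set has load $\ell(S)=\kappa_SY(S)$, where $\kappa_S=1$ if $|S|=c$ and $\kappa_S=p/M\leq1$ if $|S|=c+1$. Hence
\[\sum_{S\in\F}\max(\ell(S)-1,0)\leq\sum_{S\in\F}\kappa_S|Y(S)-1|=p\sum_{i=1}^k\Ex_P\bigl[\phi(P_i)|Y(P_i)-1|\bigr].\]
Now take expectations over $\Gamma$ as well. We have $\Ex\phi(P_i)=1$. The quantities $\Ex[\phi(P_i)Y(P_i)]$ and $\Ex[\phi(P_i)Y(P_i)^2]$ are the expected products of $\phi$ over the classes of $P$ and over the list in Lemma~\ref{l:overlap}, so both are $1+O(n^{-6})$. Thus $\Ex[\phi(P_i)(Y(P_i)-1)^2]=O(n^{-6})$. By the Cauchy--Schwarz inequality, the last display has expectation $O(pkn^{-3})$. So for some $\Gamma$, Lemma~\ref{l:round} gives
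\[\SP^*(n,k)\geq p(1-O(n^{-2}))-\tau,\]
where $\tau$ is the number of types of sets of size at most $c+1$.

If $k<k_0$, then $\tau\leq(h_0+1)^m\leq2^{c/2}\leq n^{-2}M$ by the choice of $h_0$ and $c_0$. If $k\geq k_0$, then $\tau\leq\binom{m+c+1}{c+1}$, and \eqref{e:beta} and \eqref{e:t} give
\[\frac\tau M\leq n^2\Bigl(\frac{m+c+1}{n-c}\Bigr)^c\leq n^2\bigl(2k^{-1/4}\bigr)^c\leq n^2k^{-c/8}\leq n^{-2}.\]
Since $\Delta\geq\beta L/c\geq n^{-2}$, the lemma follows.
\end{proof}

\section{Constructions for small $\beta$}\label{s:small}

In this section $K$ is a sufficiently large absolute constant, and we assume $L\geq Kc$. Then $k\geq e^{Kc/2}$ by \eqref{e:beta}. So $k$ is large, $c\leq\log k$, and each of the expressions $O(1)^c(\log n)^{O(1)}$ that occur below is less than $k^{1/4}$.

As in \cite[Section 6]{CCGHZ} and \cite{GH}, we confine each $(c+1)$-set to a small part of $X$. The difficulty is that we must use all but an $O(\beta^{1-1/c})$ proportion of the $c$-sets, for every $n$, and Lemma~\ref{l:round} may lose more than that. For $c\geq3$ we instead find a nearly balanced colouring and then correct it exactly.

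\begin{lemma}\label{l:disc}
Let $X$ have cells $X_1,\ldots,X_m$, and let $\F$ consist of $pa$ sets of size $c$ and $pb$ sets of size $c+1$, where $p,a,b$ are integers. For $\HH\subseteq\F$, let $v_I(\HH)=\sum_{S\in\HH}|S\cap(X_1\cup\cdots\cup X_I)|$. Then $\F$ can be partitioned into $\F_1,\ldots,\F_p$, each with $a$ sets of size $c$ and $b$ of size $c+1$, so that for all $I\leq m$ and $J\leq p$,
\[\bigl|v_I(\F_1\cup\cdots\cup\F_J)-\tfrac Jpv_I(\F)\bigr|=O\bigl(c^2\log^2(2m)\log(2p)\bigr).\]
\end{lemma}

\begin{proof}
We use the rounding theorem of Beck and Fiala \cite{BF}: if each column of a matrix $Q$ has $\ell_1$-norm at most $d$, then each vector $x$ with entries in $[0,1]$ can be rounded to a $0$--$1$ vector $y$ with $\|Q(x-y)\|_\infty\leq2d$. Let $Q$ have a column for each $S\in\F$. For each dyadic interval of cells include a row counting the points of $S$ in those cells, and include two rows indicating the size of $S$. Then $d=O(c\log(2m))$.

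For $p\geq2$, let $p_1=\lfloor p/2\rfloor$ and round the constant vector $p_1/p$. After adding or removing $O(d)$ sets, we obtain $\HH\subseteq\F$ with exactly $p_1a$ and $p_1b$ sets of the two sizes. Each initial interval of cells is a disjoint union of $O(\log(2m))$ dyadic intervals, so $|v_I(\HH)-\frac{p_1}pv_I(\F)|=O(c^2\log^2(2m))$ for all $I$. Recursively divide $\HH$ into the first $p_1$ families and $\F\setminus\HH$ into the others. Each of the $\lceil\log_2p\rceil$ levels adds at most this error to the quantity in the lemma.
\end{proof}

\begin{lemma}\label{l:cyclic}
If $c\geq3$ and $L\geq Kc$, then $\SP^*(n,k)\geq(1-O(\beta^{1-1/c}))M$.
\end{lemma}

\begin{proof}
Let $X=\Z_n$. The \emph{width} of a set is the least $w$ such that the set lies in some $\{x,\ldots,x+w\}$. For $w<n/2$ there are $n\binom w{j-1}$ sets of size $j$ and width at most $w$. Let $\ell$ be least such that $n\binom\ell c\geq2Mr$, that is, such that $\binom\ell c\geq\frac{2\beta}{c+1}\binom{n-1}c$. Using $(x-c+1)^c\leq c!\binom xc\leq x^c$ and $\beta\geq k^{-2}$, we find
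\[\tfrac12ck^{1/3}\leq\tfrac12n\beta^{1/c}\leq\ell\leq n\beta^{1/c}+c\leq\tfrac n{10},\qquad n\binom\ell c\leq4Mr.\]
Let $h=\lfloor\ell/(24c)\rfloor\geq k^{1/3}/50$. Divide $\Z_n$ into $m=\lfloor n/h\rfloor$ consecutive intervals $X_1,\ldots,X_m$ with sizes between $h$ and $2h$. These are the cells, and their subscripts are read modulo $m$.

\smallskip\noindent\textbf{Step 1: choosing the sets.} The number of $c$-sets of width at most $\ell+4h$ is
\[g=n\binom{\ell+4h}{c-1}=O\Bigl(\frac{cMr}\ell\Bigr)=O(\beta^{1-1/c})\binom nc.\]
Let $p=\lfloor\min(M,(\binom nc-g)/s)\rfloor$. Since $\beta M\geq1$, we have $p=(1-O(\beta^{1-1/c}))M\geq M/2\geq4n$. We will show that $\SP^*(n,k)\geq p$.

List the $c$-sets one translation orbit at a time, in nonincreasing order of width, and let $\A$ consist of the first $ps$. All of these have width greater than $\ell+4h$. At most one orbit is partly used, so the degrees of any two points in $\A$ differ by at most $c$. The proportion of $c$-sets omitted is $O(\beta^{2/3})$, which is less than $6^{-c}$. At least that proportion have width at most $n/5$, so $\A$ contains every $c$-set of width greater than $n/5$.

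At least $Mr$ sets of size $c+1$ have width in $(4h,\ell]$. Form $\B_0$ by taking whole orbits of these, in nondecreasing order of width, until $n\leq pr-|\B_0|<2n$. At most $4^{-c}\cdot4Mr\leq pr/8$ sets of size $c+1$ have width at most $\ell/4$, so $\B_0$ contains all those with width in $(4h,\ell/4]$.

Let $d_x$ be $p$ minus the degree of $x$ in $\A\cup\B_0$. The numbers $d_x$ differ by at most $c$ and sum to $(c+1)(pr-|\B_0|)$, so $1\leq d_x\leq3c+2$. Write down $0,\ldots,n-1$ in order, with $x$ repeated $d_x$ times, and cut this sequence into blocks of length $c+1$. Each block lies within two consecutive cells and, counted with multiplicity, specifies a type. Each type is specified at most $6h+2$ times, and there are at least $\binom h2$ sets of that type. So we can replace the blocks by distinct sets of the specified types. These have width less than $4h$, and so are not in $\B_0$. Add them to $\B_0$ to form $\B$, and let $\F=\A\cup\B$. Then
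\begin{equation}\label{e:sums}
|\A|=ps,\qquad|\B|=pr,\qquad\sum_{S\in\F}|S\cap X_i|=p|X_i|\quad\text{for all }i.
\end{equation}
The union of the cells met by a member of $\B$ has width at most $\ell+4h$, so it contains no member of $\A$. Hence the smallest closed family containing $\F$ is an antichain.

\smallskip\noindent\textbf{Step 2: reserving switches.} Let $D=\lceil\log^7n\rceil$. Identify a subset of $\Z_m$ with the type that has one point in each of the corresponding cells. We will choose sets $R_1,\ldots,R_p\subseteq\Z_m\setminus\{0,1\}$ of equal size. For $1\leq j\leq p$ and $1\leq i\leq m$, the \emph{switch} $(j,i)$ is to consist of $2D$ members of $\F$ of type $(R_j\cup\{0\})+i$ and $2D$ of type $(R_j\cup\{1\})+i$. We must check that $\F$ has enough sets of each type for the switches to be disjoint.

If $r\geq k/2$, let $R_j=\{6,\ldots,c+5\}$ for all $j$. All sets of the required types have width in $(4h,\ell/4]$, and so lie in $\B$. We need at most $4(c+1)Dp$ sets of any one type. There are at least $h^{c+1}$, which is enough because
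\[h^c\geq(48e)^{-c}\binom\ell c\geq(48e)^{-c}\frac p{c+1}\qquad\text{and}\qquad h\geq\frac{k^{1/3}}{50}.\]

If $r<k/2$, let the $R_j$ run as evenly as possible through the $(c-1)$-sets of integers in $[2m/5,3m/5]$. There are at least $(m/(6c))^{c-1}$ of these. All sets of the required types have width greater than $n/5$, and so lie in $\A$. Now $p\leq\frac2k\binom nc\leq8(en/c)^{c-1}$ and $n/m\leq2h$, so the number of sets needed of any one type is at most
\[4cD\bigl(1+p(6c/m)^{c-1}\bigr)\leq36cD(12eh)^{c-1}\leq h^c.\]
Again there are enough.

\smallskip\noindent\textbf{Step 3: colouring.} From the switch $(j,i)$, give $D$ sets of each type colour $j$ and the others colour $j+1$, reading colours modulo $p$. All colours receive the same number of sets and, by cyclic symmetry, the same sum of types. Colour the rest of $\F$ using Lemma~\ref{l:disc}. Each colour now has $k$ sets. Let
\[e(j,i)=\sum_{S\text{ of colour }j}|S\cap X_i|-|X_i|,\qquad E(J,I)=\sum_{j\leq J}\sum_{i\leq I}e(j,i).\]
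By \eqref{e:sums} and Lemma~\ref{l:disc}, $|E(J,I)|=O(\log^6n)$, so $|E(J,I)|\leq D$. Also $E(J,I)=0$ if $J\in\{0,p\}$ or $I\in\{0,m\}$.

Recolour each switch $(j,i)$ so that colour $j$ has $D-E(j,i)$ sets of its first type and $D+E(j,i)$ of its second, and colour $j+1$ has the rest. Each colour still has $k$ sets, and $e(j,i)$ changes by
\[-E(j,i)+E(j,i-1)+E(j-1,i)-E(j-1,i-1)=-e(j,i).\]
So the colour classes now satisfy the hypothesis of Lemma~\ref{l:colour}.
\end{proof}

\begin{lemma}\label{l:two}
If $c=2$ and $L\geq2K$, then $\SP^*(n,k)\geq(1-O(\sqrt\beta))M$.
\end{lemma}

\begin{proof}
By \eqref{e:beta}, each of $1/s$, $1/M$ and $\sqrt{r/(ns)}$ is $O(\sqrt\beta)$. Also $\SP^*(n,k)$ is nondecreasing in $n$, since a new point can be added to a smallest class of each partition. Let $r_0$ be a large absolute constant. If $r<r_0$, then $\SP^*(n,k)\geq\SP^*(2k,k)=2k-1=M-O(1)$, and we are done. So assume $r\geq r_0$. We also have $s\geq r_0$, by \eqref{e:beta} and the choice of $K$. Hence $g=\lceil3\sqrt{nr/s}\,\rceil$ satisfies $3\leq g\leq r/100$.

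Let $N=\lfloor n/3\rfloor$, $r'=3N-2k$ and $\sigma=k-N$. Then $r-2\leq r'\leq r$, $s\leq3\sigma\leq s+2$ and $N=2\sigma+r'$. Take a complete multipartite graph on $N$ vertices whose parts have sizes between $g$ and $2g$. It has $f\geq N(N-2g)/2$ edges, and so $q=\lfloor f/\sigma\rfloor\geq N$. Its minimum degree is at least $N/2$, so we can delete a matching to leave exactly $q\sigma$ edges. By Vizing's theorem the remaining graph has a proper edge colouring with $q$ colours. By exchanging colours along alternating paths, we may assume that each colour appears on exactly $\sigma$ edges and so misses $r'$ vertices. Degrees differ by at most $2g$, so the number of colours missing at any vertex is at most
\[\frac{qr'}N+2g\leq\frac{nr}{2s}+2g\leq\frac{g^2}{18}+2g.\]

Replace each vertex by three points, and let the parts become the cells. The pairs meeting two cells and the triples inside a cell form a closed antichain. Replace each colour by three colours, and divide the copy of $K_{3,3}$ arising from each edge into three perfect matchings with these colours. For each vertex missed by a colour, give each of the three new colours a triple from the cell of that vertex. The triples can be chosen distinct, because $3y(g^2/18+2g)\leq\binom{3y}3$ for $y\geq g\geq3$. Each new colour has $3\sigma+r'=k$ sets with the correct sum of types. By Lemma~\ref{l:colour},
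\[\SP^*(n,k)\geq\SP^*(3N,k)\geq3q\geq\frac{(n-2)^2}{2(s+2)}\Bigl(1-\frac{2g}N\Bigr)-3.\]
The lemma follows because $M\leq n^2/(2s)$.
\end{proof}

\section{The upper bound}\label{s:upper}

Fix an $(n,k)$-Sperner partition system on $X$ with $p=(1-\delta)M$ partitions. Our aim is to show that $\delta=\Omega(\Delta)$. Let $\A$ and $\B$ be its families of classes of sizes $c$ and $c+1$, and let $\E$ consist of the other classes. For $x\in X$, let the degrees of $x$ in $\A$, $\B$ and $\E$ be $a_x\binom{n-1}{c-1}$, $b_x\binom{n-1}c$ and $e_x\binom{n-1}c$.

As in \cite[Theorem 2]{CCGHZ}, we apply the Kruskal--Katona theorem to the classes through a point. After deleting $x$, these classes still form an antichain, so \eqref{e:KK} gives
\begin{equation}\label{e:link}
a_x+b_x\leq a_x+b_x^{1-1/c}\leq1.
\end{equation}

\begin{lemma}\label{l:structure}
We have $d(\A)=1-\beta+O(\delta)$, $d(\B)=\beta+O(\delta)$, and $b_x\geq\beta-O(\delta)$ for every $x\in X$. Furthermore, $\beta^{1-1/c}-\beta=O(\delta)$.
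\end{lemma}

\begin{proof}
Let $w(i)=1/\binom ni$, and let $\bar w$ be the affine function that agrees with $w$ at $c$ and $c+1$. Summed over all classes $S$, the values $\bar w(|S|)$ total $p/M=1-\delta$, while the values $w(|S|)$ total at most $1$ by the LYM inequality. The function $w$ is log-convex, and $\rho=w(c+1)/w(c)=(c+1)/(n-c)\leq3/5$. So $w-\bar w$ is at least $(1-\rho)^2w(c)$ at both $c-1$ and $c+2$. By convexity, $w(i)-\bar w(i)\geq\frac2{25}|i-c|w(c)$ for all $i\notin\{c,c+1\}$. Therefore
\begin{equation}\label{e:exc}
|\E|\leq\sum_{S\in\E}\bigl||S|-c\bigr|=O(\delta)\binom nc.
\end{equation}
There are $pk$ classes, and $|S|-c$ sums over them to $pr$. So $|\B|-pr$ and $|\A|-ps$ are both $O(\delta)\binom nc$, and the first two claims follow from \eqref{e:M}. By \eqref{e:exc}, each $e_x$ is $O(\delta)$. Also $\sum_{S\in\E}|S|=O(c\delta)\binom nc$, so the average of $e_x$ is $O(\delta/k)$.

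Let $\kappa=c/(n-c)\leq1/(k-1)\leq1/2$. By \eqref{e:M}, $M=(\kappa(1-\beta)+\beta)\binom{n-1}c$. Each point lies in exactly $p$ classes, so
\[\kappa a_x+b_x+e_x=(1-\delta)\bigl(\kappa(1-\beta)+\beta\bigr).\]
Substituting $a_x\leq1-b_x$ gives $b_x\geq\beta-y_x$, where $y_x=2\delta(\kappa+\beta)+2e_x$. This proves the third claim. It also gives $b_x^{1-1/c}\geq\beta^{1-1/c}-\beta^{-1/c}y_x$. Averaging \eqref{e:link} over $x$, we obtain
\[\beta^{1-1/c}-\beta\leq O(\delta)+O\bigl(\delta\beta^{-1/c}(k^{-1}+\beta)\bigr).\]
This is $O(\delta)$ because $\beta^{-1/c}\leq\beta^{-1/2}\leq k$.
\end{proof}

It remains to gain the factor $\log n/\log k$. Lemma~\ref{l:structure} shows that no point has much effect on membership of $\B$. Such families are known to have large boundary, by the work of Kahn, Kalai and Linial \cite{KKL} and Talagrand \cite{Tal}. The result closest to what we need is the robust Kruskal--Katona theorem of O'Donnell and Wimmer \cite{OW} (see also \cite{FOW}). We follow the same general strategy, but give a direct proof because we need the correct dependence on both $k$ and $\beta$.

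Let $\gamma=1/\log k<1$. For a family $\HH$ of $i$-sets and a set $U$ with $|U|\leq i$, let $\HH(U)$ be the proportion of the $i$-subsets of the ground set containing $U$ that lie in $\HH$. Let $\Phi_j(\HH)$ be the average of $\HH(U)^{1+\gamma}$ over all $j$-subsets $U$ of the ground set.

The next lemma is a hypercontractive inequality for erasures. For the binary case, see Nair and Wang \cite{NW}.

\begin{lemma}\label{l:hyper}
Let $z$ be uniform on $\{1,\ldots,k\}^c$, and obtain $z'$ by erasing each coordinate independently with probability $\eta$. If $\Pr(z\in H)=\mu$, then $\Ex[\Pr(z\in H\mid z')^{1+\gamma}]\leq\mu^{1+\gamma\eta/6}$.
\end{lemma}

\begin{proof}
Let $\gamma'=\gamma(1-\eta/3)$. As $(1+\gamma)/(1+\gamma')\geq1+\gamma\eta/6$, it suffices to prove $\|\Ex[f(z)\mid z']\|_{1+\gamma}\leq\|f\|_{1+\gamma'}$ for all $f\geq0$. Since $\gamma'\leq\gamma$, the usual tensorisation by Minkowski's inequality reduces this to the case $c=1$.

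Normalise so that $\Ex f=1$, and note that then $f\leq k$. For $u>0$, Taylor's formula gives
\[\psi(u):=\Ex f^{1+u}-1=u(1+u)\,\Ex\int_1^f(f-y)y^{u-1}\,dy.\]
For $0<y\leq k$ we have $y^{\gamma'}\geq e^{-\eta/3}y^\gamma$. Hence $\psi(\gamma')\geq(1-\eta/3)^3\psi(\gamma)\geq(1-\eta)\psi(\gamma)$, and so
\[\|\Ex[f(z)\mid z']\|_{1+\gamma}^{1+\gamma}=1+(1-\eta)\psi(\gamma)\leq1+\psi(\gamma')\leq\|f\|_{1+\gamma'}^{1+\gamma}.\qedhere\]
\end{proof}

\begin{lemma}\label{l:smallset}
Let $c$ be larger than a suitable absolute constant, and let $ck\leq N<(c+1)k$. If $\HH$ is a family of $c$-subsets of an $N$-set with density $\mu\leq c^{-3/4}$, then
\[\sum_{j=0}^c\Phi_j(\HH)=O\Bigl(\frac{\mu c\log k}{\log c}\Bigr).\]
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Let $\Pi$ be a uniformly random list of $c$ disjoint $k$-sets, and let $\mu_\Pi$ be the proportion of its $k^c$ transversals that lie in $\HH$. Then $\Ex\mu_\Pi=\mu$. We first show that
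\begin{equation}\label{e:second}
\Ex\mu_\Pi^2\leq\mu c^{-1/10}.
\end{equation}
Given $\Pi$, let $S$ and $S'$ be independent uniform transversals. Let $B_q$ be the probability mass function of the binomial distribution with parameters $q$ and $1/k$. Given only $S$, the size $|S\cap S'|$ has mass function $B_c$, and $S'$ is uniform among the $c$-sets with that intersection size. For a uniformly random $c$-set, the intersection size would instead have mass function $B_c(i)B_{N-c}(c-i)/B_N(c)\geq B_c(i)B_{N-c}(c-i)$.

Call $i$ \emph{typical} if $|i-c/k|\leq\frac14\sqrt{c\log c}$. By Hoeffding's inequality, $|S\cap S'|$ is atypical with probability at most $2c^{-1/8}$. The distribution $B_{N-c}$ has mean within $1$ of $c-c/k$ and variance between $4c/9$ and $c+1$. So for typical $i$, Stirling's formula gives $B_{N-c}(c-i)=\Omega(c^{-1/2-9/128})\geq c^{-3/5}$, uniformly in $k$. Hence
\[\Pr(S'\in\HH\mid S)\leq2c^{-1/8}+c^{3/5}\mu\leq c^{-1/10},\]
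which proves \eqref{e:second}.

Now obtain $U$ by deleting each point of $S$ independently with probability $\eta$. By symmetry, $\Pr(S\in\HH\mid U)=\HH(U)$. Applying Jensen's inequality, Lemma~\ref{l:hyper}, Jensen's inequality again and then \eqref{e:second}, we get
\[\Ex\HH(U)^{1+\gamma}\leq\Ex\Pr(S\in\HH\mid\Pi,U)^{1+\gamma}\leq\Ex\mu_\Pi^{1+\gamma\eta/6}\leq\mu\Bigl(\frac{\Ex\mu_\Pi^2}\mu\Bigr)^{\gamma\eta/6}\leq\mu c^{-\gamma\eta/60}.\]
Integrate over $\eta\in[0,1]$. The left side becomes $\frac1{c+1}\sum_{j=0}^c\Phi_j(\HH)$, and the right side becomes at most $60\mu/(\gamma\log c)$.
\end{proof}

\begin{lemma}\label{l:log}
If $\log n/\log k$ is larger than a suitable absolute constant, then $\delta=\Omega(\Delta)$.
\end{lemma}

\begin{proof}
Here $c$ is large and $k\leq c^{1/10}$. So $L\leq c$, and $\Delta=O(\beta L\log c/(c\log k))$ by \eqref{e:gap}. In particular we may assume $\delta\leq c^{-9/10}$. Since $\beta\geq c^{-1/5}$, Lemma~\ref{l:structure} shows that $b=d(\B)$ lies between $0.9\beta$ and $1.1\beta$.

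For $x\in X$, define a family of $c$-subsets of the ground set $X\setminus\{x\}$ by
\[\HH_x=\{S\in\partial\B:x\notin S,\ S\cup\{x\}\notin\B\}.\]
As $\partial\B$ is disjoint from $\A$, \eqref{e:link} and Lemma~\ref{l:structure} give, with $\kappa=c/(n-c)$,
\begin{equation}\label{e:Hx}
d(\HH_x)\leq1-(1+\kappa)d(\A)+\kappa a_x-b_x\leq(1+\kappa)\bigl(1-d(\A)-b_x\bigr)=O(\delta).
\end{equation}

Fix $U\subseteq X$ with $|U|=j\leq c$. For $x\notin U$, let $f_x=\B(U\cup\{x\})$. These numbers have average $\B(U)$. Let $f_v$ be the largest. For $x\neq v$, compare the members of $\B$ containing $U\cup\{v\}$ with those containing $U\cup\{x\}$ by exchanging $v$ and $x$. If the exchange takes such a member $T\ni v$ outside $\B$, then $T\setminus\{v\}\in\HH_x$. Hence $\epsilon_x=f_v-f_x$ satisfies $0\leq\epsilon_x\leq\HH_x(U)$.

For $0\leq y\leq1$ we have $(1-y)^{1+\gamma}\leq(1-y)(1-\gamma y)\leq1-(1+\gamma)y+\gamma y^{1+\gamma}$. Scaling by $f_v$ gives
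\[f_x^{1+\gamma}\leq f_v^{1+\gamma}-(1+\gamma)f_v^\gamma\epsilon_x+\gamma\HH_x(U)^{1+\gamma}.\]
The first two terms on the right are the tangent to $y^{1+\gamma}$ at $f_v$, evaluated at $f_x$. By convexity, their average over $x\notin U$ is at most $\B(U)^{1+\gamma}$. Averaging over $U$ as well, we obtain
\[\Phi_{j+1}(\B)-\Phi_j(\B)\leq\frac\gamma n\sum_{x\in X}\Phi_j(\HH_x).\]
Sum this over $0\leq j\leq c$. By \eqref{e:Hx}, Lemma~\ref{l:smallset} applies to each $\HH_x$ with $N=n-1$, so
\[b-b^{1+\gamma}=O\Bigl(\frac{\gamma\delta c\log k}{\log c}\Bigr).\]
Since $\gamma\log(1/b)\leq3$, the left side is $\Omega(\gamma\beta L)$. Thus $\delta=\Omega(\beta L\log c/(c\log k))=\Omega(\Delta)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The last inequality follows from Lemma~\ref{l:log} when $\log n/\log k$ is large, and from Lemma~\ref{l:structure} otherwise. The middle inequality is trivial.

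For the first, let $K$ be as in Section~\ref{s:small}. If $L\geq Kc$, then $\beta^{1-1/c}\leq2\Delta$ and we apply Lemma~\ref{l:cyclic} or Lemma~\ref{l:two}. If $L<Kc$ and $c\geq c_0$, we apply Lemma~\ref{l:random}. In the remaining case $c$ and $L$ are bounded by absolute constants. Then $\Delta\geq\beta L/c$ is bounded below, and the inequality is trivial for large $C_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
By \eqref{e:beta} and \eqref{e:gap},
\[\frac{\log2}{cs(s+1)}\leq\Delta\leq\sqrt\beta\,L\cdot\frac{1+\log(c+1)}c.\]
The factor $\sqrt\beta\,L$ is bounded, and it tends to $0$ as $s\to\infty$. So $\Delta\to0$ if and only if $c+s\to\infty$. For fixed $k$ we have $k^{-2}\leq\beta\leq\frac12$, so \eqref{e:gap} gives $\Delta=\Theta((\log n)/n)$, with constants depending on $k$.
\end{proof}

\section{The case of bounded $c$ and $s$}\label{s:bounded}

We finish by showing that one good system can be blown up into almost uniform systems for all large $k$. In this section implied constants may depend on any fixed parameters.

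\begin{proof}[Proof of Theorem~\ref{t:limit}]
(a) Here $M\sim\binom nc/(s+1)$. Let $b=\limsup c!\,\SP(n,k)/n^c$. Theorem~\ref{t:main} shows that $b<1/(s+1)$. To see that $b>0$, take two cells of sizes $n/2+O(1)$ with $|X_1|\equiv s\pmod{c+1}$. Use the $c$-sets having exactly one point in $X_1$, and the $(c+1)$-sets inside a cell. Any $s$ of the former can be completed to the correct sum of types by $r$ of the latter, so Lemma~\ref{l:colour} gives $\Omega(n^c)$ partitions.

It remains to show, for each $\varepsilon\in(0,b)$, that $\SP^*(n,k)\geq p-O(1)$, where $p=(b-\varepsilon)n^c/c!$. Fix a large integer $Y$, and then a small $\eta>0$.

Consider systems with $p_0=(b+o(1))n_0^c/c!$ partitions on $n_0=(c+1)k'-s$ points, where $n_0\to\infty$. In each partition $c+1-|S|$ sums to $s$, so there are at least $p_0s-O(n_0^{c-1})$ classes of size $c$. By \eqref{e:exc}, the classes not of size $c+1$ have total size $O(n_0^c)$. Delete the $O(\sqrt{n_0})$ points that lie in more than $n_0^{c-1/2}$ of these classes, together with all classes through those points. This removes $o(n_0^c)$ classes of size $c$, and each remaining point lies in $p_0-o(n_0^c)$ remaining classes of size $c+1$. Fixing a large $n_0$, we obtain an antichain $\A_0\cup\B_0$ of $c$-sets and $(c+1)$-sets on a set $V$ with the following properties, where $D=b|V|^c/c!$: we have $|\A_0|\geq(1-\eta)sD$, and every degree in $\B_0$ is within $\eta D/4$ of $D$.

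Now let $n$ be large. Divide $X$ into cells $X_{v,y}$, for $v\in V$ and $y\in\Z_Y$, with sizes within $1$ of $h=n/(|V|Y)$. \emph{Layer} $y$ is $\bigcup_vX_{v,y}$, and a set is \emph{local} if it lies within two consecutive layers. Let $\A$ and $\B$ consist of the nonlocal sets that project bijectively onto members of $\A_0$ and $\B_0$. Together with all local $(c+1)$-sets, they form a closed antichain with $O(1)$ types. For large $Y$ and small $\eta$ we have $|\A|\geq(b-\varepsilon/2)sn^c/c!$. With $Y'=Y^c-2^{c+1}+1$, the number of types in $\B$ that meet $X_{v,y}$ is $Y'$ times the degree of $v$ in $\B_0$.

Build a random partition of $X$ as follows, making each choice uniformly from the points not yet covered.
\begin{enumerate}
\item Choose $s$ disjoint members of $\A$.
\item Choose $\lfloor(1-\eta)h/(DY')\rfloor$ disjoint sets of each type in $\B$. The uncovered proportion of each cell is now between $\eta/2$ and $2\eta$.
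\item For $y=1,\ldots,Y-1$ in turn, choose if necessary one $(c+1)$-set from layers $y$ and $y+1$ so that the number of uncovered points in layer $y$ becomes a multiple of $c+1$. The same then holds in the last layer, as $n-cs=(c+1)r$.
\item Partition the uncovered points of each layer into $(c+1)$-sets.
\end{enumerate}
Give each partition $p$ times its probability as its weight. The distribution is invariant under permutations within cells. A member of $\A$ has load $(1+o(1))ps/|\A|<1$. A member of $\B$ has load at most
\[\frac{(1+o(1))p}{DY'h^c}=(1+o(1))\frac{(b-\varepsilon)Y^c}{bY'}<1.\]
A local set meeting two layers has load $O(p/n^{c+1})=o(1)$. A $(c+1)$-set inside a layer is uncovered before the last step with probability at most $(2\eta)^{c+1}$, so its load is at most
\[p(2\eta)^{c+1}\Big/\binom{\lfloor\eta n/(3Y)\rfloor}c\leq2\eta(7Y)^c<1.\]
Lemma~\ref{l:round} now gives $\SP^*(n,k)\geq p-O(1)$.

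(b) We have $\SP^*(n,k)=\SP(n,k)$ if $n<2k$ or $k$ divides $n$. Any sequence of nontrivial pairs with $n\to\infty$ has a subsequence on which either $c+s\to\infty$, or $c$ and $s$ are constant. On that subsequence $\SP^*(n,k)/\SP(n,k)\to1$, by Theorem~\ref{t:main} in the first case and by (a) in the second.
\end{proof}

\end{document}
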